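# Relaxation laws for zero-temperature dynamics in graph coloring and satisfiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove long-time laws for the energy $\epsilon(t)$ of $T=0$ Monte Carlo dynamics on random graph coloring (K-COL) and satisfiability (K-SAT). For $K\ge3$ the relaxation is not exponential at any positive density of constraints. For K-COL with connectivity below 1, $\epsilon(t)=t^{-(2/\kappa)\ln\ln t+O(1)}$, where $\kappa=\ln\frac{K-1}{K-2}$. For large $K$, freezing sets in at connectivity $(1+o(1))K\ln K$, and below this value the energy decays faster than every power of $t$. For K-SAT the exponent grows as $(K-1)^{\log^*t}$, where $\log^*$ is the iterated logarithm, in a range of densities that is exponentially large in $K$. For 2-SAT the decay is algebraic throughout the satisfiable phase. Finally, a positive fraction of persistent spins forces the relaxation to be no faster than a power law.

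## I. Introduction

A random optimization problem can be treated as a disordered magnet whose energy is the number of violated constraints. The simplest experiment on such a magnet is a quench to zero temperature. The spins start at random, and a single-spin change is accepted whenever it does not raise the energy.

Svenson and Nordahl [1] simulated this quench for K-COL and K-SAT. They reported exponential relaxation at low constraint density, power law relaxation at higher density, and freezing at positive energy well before the problems become unsolvable. They left open whether other forms of relaxation occur, and whether the change in the decay coincides with freezing.

Here we treat the same dynamics rigorously. The exponential regime turns out to be a transient, and we determine what replaces it at low density. The answer is different for the two problems. For coloring with many colors we also locate the freezing transition and show that, to leading order in $K$, no power law phase lies below it.

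Section II defines the models and Section III reviews earlier work. The results are stated in Section IV. Section V collects some tools, and Section VI constructs the traps that slow the relaxation. Upper bounds on the energy are proved for K-SAT in Section VII and for K-COL in Sections VIII and IX. Section X treats persistent spins, and Section XI contains the conclusions.

## II. K-SAT, K-COL and their dynamics

There are $N$ spins and $M\sim\rho N$ uniformly random constraints.

- In K-COL a spin takes $q=K$ colors. A constraint is an edge, violated when its ends have the same color. The connectivity is $\gamma=2\rho$.
- In K-SAT a spin takes $q=2$ values. A constraint is the OR of $K$ literals with independent fair signs. We write $\alpha=\rho$.

The initial spins are independent and uniform. Each spin has a Poisson clock of rate 1. When the clock rings, the spin proposes a uniform value, which is accepted unless the energy $H$ would increase. Making $N$ random attempts per unit time gives the same limit as $N\to\infty$. Excluding the current value from the proposals only rescales time, which affects none of our results.

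Let $\epsilon(t)=\lim_{N\to\infty}\mathbb E H(t)/N$, and let $r(t)$ be the limiting fraction of *persistent* spins, those that have not changed by time $t$.

A spin at time $t$ depends only on the spins reached from it by chains of rings at decreasing times. The expected number of such chains of length $n$ is at most $(Ct)^n/n!$. The limits therefore exist and can be computed on the Poisson tree that is the local limit of the instance. Rooting this tree at a constraint,
$$\epsilon(t)=\rho\,\mathbb P(\text{the root constraint is violated at time }t).$$
The spins of the root constraint are the *root spins*. The subtree below any spin has the law of the whole tree seen from a typical spin.

In K-COL every vertex has a Poisson($\gamma$) number of children. Each root spin is regarded as the parent of the other.

In K-SAT put
$$k=K-1,\qquad \lambda=K\alpha/2 .$$
A spin is in state 1 if it satisfies its parent clause, and in state 0 otherwise. Each of its child clauses contains $k$ new spins. A child clause is *opposing* if the spin satisfies it in state 0. The numbers of opposing and of other child clauses are independent Poisson($\lambda$) variables.

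## III. The transitions

For large $K$, colorability is lost at $\gamma\sim2K\ln K$ [2]. Rahman and Virág [3] proved that local algorithms find independent sets of at most half the optimal size. As shown in Section VIII, this implies freezing above $(1+o(1))K\ln K$. It does not say that the quench gets that far.

The thresholds of the quench have been measured again by Angelini et al. [4]. The related WalkSAT algorithm, which allows the energy to rise, has been studied by approximate [5] and rigorous [6] methods.

More is known about chains that move among solutions. Proper colorings are connected by single-spin moves for $\gamma\le(1-o(1))K\ln K$ [7], and Glauber dynamics mixes in polynomial time for $\gamma\le(1-o(1))K$ [8]. Algorithms that insert the constraints one at a time sample solutions up to the reconstruction scale, for both K-COL [9] and K-SAT [10]. These running times are polynomial in $N$ and give no law for $\epsilon(t)$. We know of no earlier rigorous determination of that law.

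Several of our ideas have precedents. Slow relaxation caused by rare regions is the Griffiths mechanism [11], and vertices of high degree are known to slow Glauber dynamics on random graphs [12]. Our repairs are versions of the rearrangements of Montanari and Semerjian [13]. Other borrowed tools are credited where they are used.

## IV. The relaxation behavior

We describe the relaxation by the effective exponent $\mu(t)$, defined by
$$\epsilon(t)-\epsilon(\infty)=t^{-\mu(t)} .$$
A power law has bounded $\mu$, while exponential decay has $\mu$ of order $t/\ln t$.

Let $t_0=1$ and $t_{i+1}=e^{t_i}$, and let $\log^*t$ be the least $i$ with $t_i\ge t$. We write $L=\ln t$. The letter $C$ denotes positive constants that depend only on $K$ and the density. Bounds on $\mu(t)$ are asserted for all sufficiently large $t$, and densities are positive.

**Theorem 1 (the exponent for K-COL).** *Let $K\ge3$ and $\kappa=\ln\frac{K-1}{K-2}$. For every $\gamma$,*
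$$\mu(t)\le\frac2\kappa\ln\ln t+C .$$
*If $\gamma<1$, then $\epsilon(\infty)=0$ and $\mu(t)=\frac2\kappa\ln\ln t+O(1)$.*

**Theorem 2 (K-COL up to freezing).** *Fix $0<\delta<1$, and let $K\ge K_0(\delta)$.*

*(a) If $\gamma\le(1-\delta)K\ln K$, then $\epsilon(\infty)=0$ and $\mu(t)\ge C^{-1}(K-2)^{\log^*t}$. In particular, the energy decays faster than every power of $t$.*

*(b) If $\gamma\ge(1+\delta)K\ln K$, then $\epsilon(\infty)\ge\delta/5$.*

*The conclusion of (a) also holds for every $K\ge4$ when*
$$\gamma<\gamma_K:=\inf_{x>0}\frac{x}{\mathbb P(\mathrm{Poisson}(x)\ge K-2)} .$$

Here $\gamma_K$ is the threshold for the $(K-1)$-core [14]. For example, $\gamma_4\approx3.35$.

For K-SAT, let $p$ be the smallest solution in $[\frac12,1]$ of $p=1-\frac12e^{-\lambda p^k}$. We use the condition
$$1-e^{-\lambda x^k}<x\qquad\text{for all }0<x\le p. \tag{1}$$

**Theorem 3 (the exponent for K-SAT).** *For all $K\ge2$ and all $\alpha$, $\mu(t)\le C(K-1)^{\log^*t}$. If $K\ge3$ and (1) holds, or if $K=2$ and $\alpha<1$, then $\epsilon(\infty)=0$ and*
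$$C^{-1}(K-1)^{\log^*t}\le\mu(t)\le C(K-1)^{\log^*t}.$$

Condition (1) holds below the pure literal threshold [15], where the inequality is true on all of $(0,1]$. For $K=3$ this includes $\alpha\le1.63$.

It also holds whenever
$$\alpha\le \frac{2^K}{eK^2}.$$
To see this, put $p_0=\frac12(1+1/K)$. Then $\lambda p_0^k<1/K$, so $1-\frac12e^{-\lambda p_0^k}<p_0$ and $p<p_0$. For $0<x\le p_0$ we get $1-e^{-\lambda x^k}<\lambda x^k\le 2x/K\le x$.

**Theorem 4 (persistent spins).** *For K-COL and K-SAT with $K\ge3$, at every density,*
$$\mu(t)\le C\ln\frac{2}{r(t)} .$$
*Thus if $r(\infty)>0$, the relaxation is no faster than a power law.*

The exponential decays reported in [1], for 3-COL at $\gamma=1$ and for 3-SAT at $\alpha=2$, therefore cannot continue to long times.

## V. Repairing a constraint

A violated constraint is *repaired* when it is satisfied by a flip that violates no new constraint. Such a flip lowers $H$ by the number of constraints it repairs, and no flip raises $H$. Letting $N\to\infty$ gives
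$$\epsilon(s)-\epsilon(s')\ge\rho\,\mathbb P\big(\text{the root constraint is repaired in }(s,s']\big). \tag{2}$$

A *plan* consists of a finite rooted tree of *active* spins, each with a prescribed value, and a finite set of *held* spins. It is carried out in $(s,s+1]$ if no held spin rings, and each active spin rings exactly once, after its active descendants, and proposes its prescribed value.

Let $n_y$ be the number of active spins at or below $y$. By the hook formula for trees [16], the plan is carried out with probability
$$e^{-\#\text{held}}\prod_{y\text{ active}}\frac1{e\,q\,n_y}. \tag{3}$$

Call a tree *regular* if vertices of equal depth have equally many children, at least two except at the last level. A regular tree with $n$ vertices has $\sum_y\ln n_y\le Cn$. Indeed, at height $i$ we have $n_y\ge2^i$, and there are at most $n/n_y$ vertices of that height.

**Lemma 1.** *Suppose that for every $s$ there is an event of probability at most $\zeta$, determined by the tree and the history up to $s$, outside which a violated root constraint is repaired in $(s,s+\ell]$ with conditional probability at least $\pi$. Then*
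$$\epsilon(t)\le\rho\zeta+\rho e^{-\pi\lfloor t/\ell\rfloor}.$$

*Proof.* By (2), $\epsilon(s+\ell)-\rho\zeta\le(1-\pi)(\epsilon(s)-\rho\zeta)$. Iterate, and use that $\epsilon$ is nonincreasing. ∎

**Lemma 2.** *Suppose that for every $s$ there is a variable $W\ge0$, determined by the tree and the history up to $s$, such that a violated root constraint is repaired in $(s,s+1]$ with conditional probability at least $e^{-K-W}$. Suppose also that $\sup_s\mathbb Ee^{\theta_jW}\le e^{\psi_j}$ for all $j\ge0$, where $\theta_0>0$, $\psi_0<\infty$, and*
$$\theta_{j+1}=\frac{b\,\theta_j}{1+2^{-j}},\qquad \psi_{j+1}\le\exp\big(A^{j+1}+A\psi_j\big) \tag{4}$$
*for constants $A,b\ge2$. Then $\epsilon(\infty)=0$ and $\mu(t)\ge C^{-1}b^{\log^*t}$.*

*Proof.* Choose $j_0$ so that $t_{j_0}\ge4A\psi_0$ and $\frac34t_{j+j_0}\ge A^{j+1}+\ln(4A)$ for all $j$. Induction gives $4A\psi_j\le t_{j+j_0}$. Also $\theta_j\ge e^{-2}\theta_0b^j$.

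For $j=\log^*t-j_0-2$ we have $\psi_j\le L$, and hence
$$\mathbb P(W>L/2)\le e^{L-\theta_jL/2}.$$
Apply Lemma 1 with $\ell=1$ and $\pi=e^{-K}t^{-1/2}$. ∎

To verify (4) we shall use the elementary bound
$$\ln(1+S)\le2^{-j}S+j\qquad(S\ge0,\ j\ge0). \tag{5}$$

## VI. Entropy barriers

This section proves the upper bounds on $\mu$ in Theorems 1 and 3. In each case we find a finite tree in which the root constraint stays violated until time $t$ and is then repaired.

### A. Coloring

Let both ends of the root edge have exactly
$$D=\lceil(L+2\ln L)/\kappa\rceil+1$$
children, all of them leaves. Let both ends start with the same color $a$, and all leaves with other colors. This has probability $\exp(-2D\ln D-O(D))$.

While the root spins keep color $a$, the leaves evolve as independent stationary chains, uniform on the other $K-1$ colors. A root spin can accept a color $c\ne a$ only if at most one of its leaves has color $c$. For the stationary chains this has probability at most $De^{-\kappa(D-1)}$ at any given ring. A root spin therefore changes by time $t$ with probability at most $2tDe^{-\kappa(D-1)}=o(1)$.

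Now hold one root spin, send all leaves of the other to a second color, and send that root spin to a third. By (3) this has probability $e^{-O(D)}$. Inequality (2) gives
$$\epsilon(t)-\epsilon(\infty)\ge\exp\Big(-\frac2\kappa L\ln L-O(L)\Big).$$

### B. Satisfiability

In K-SAT a subtree can bias its top spin, and these biases can be nested. This produces much cheaper traps.

Let $G_0$ be a single spin. Let $G_{j+1}$ consist of a spin with $D_j$ opposing clauses, each of which contains the top spins of $k$ copies of $G_j$. There are no other clauses.

Under the uniform law on satisfying assignments of $G_j$, let $e^{-h_j}$ be the odds of state 1 against state 0 at the top spin. Let $e^{-u_j}$ be the probability that at least one of $k$ independent copies has its top spin in state 1. Then $h_0=0$ and
$$e^{-u_j}=1-(1+e^{-h_j})^{-k},\qquad h_{j+1}=D_ju_j,\qquad h_j-\ln k\le u_j\le h_j+\ln2 .$$

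Let $e^{-w_j}$ be $2^{-|G_j|}$ times the probability that the subtree below a spin is $G_j$. The Poisson law gives
$$w_{j+1}\le D_j(C+\ln D_j+kw_j). \tag{6}$$

The trap gives each root spin exactly $D\ge2$ child clauses, all opposing and filled with copies of $G_j$. Require that the root spins start in state 0 and that all copies of $G_j$ start satisfied. As long as the root spins do not change, the copies are independent stationary chains, uniform on their satisfying assignments.

A root spin can flip only if at least $D-1$ of its child clauses are satisfied from below. Some root spin therefore flips by time $t$ with probability at most
$$KtDe^{-(D-1)u_j}. \tag{7}$$

If none has flipped, we can repair the root clause by sending one root spin and all its descendants to state 1, while holding the other root spins. This plan is regular. Since $|G_j|\le w_j/\ln2$, equations (2) and (3) show that whenever (7) is at most $\frac12$,
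$$\epsilon(t)-\epsilon(\infty)\ge\exp\big[-CD(1+\ln D+w_j)\big]. \tag{8}$$

*The case $K=2$.* Take all $D_j=2$, and $D=2$. Then $u_j\ge2^j\ln2$ and $w_j\le C2^j$. Choose the least $j$ with $2^j\ln2\ge2L$. Then (7) tends to zero, and (8) gives $\mu\le C$. We call this the *binary trap*.

*The case $K\ge3$.* Choose $D_0$ so that $h_1\ge2+2\ln k$, and put $D_j=\lceil e^{h_j}\rceil$ for $j\ge1$. For these $j$ we have $u_j\ge h_j/2\ge1$ and $e^{h_j}\le h_{j+1}\le e^{2h_j}$. By (6),
$$\frac{w_{j+1}}{h_{j+1}}\le\frac{k\,w_j/h_j+C}{1-(\ln k)/h_j}.$$
Since $\sum_{j\ge1}1/h_j<\infty$ and $k\ge2$, it follows that $w_j\le Ck^jh_j$.

Take the last $j$ with $h_j\le L$. As $h_j\ge t_{j-1}$, we have $j\le\log^*t$. Put
$$D=1+\lceil4L/h_j\rceil\le6L/h_j .$$
Then $(D-1)u_j\ge2L$, so (7) tends to zero. Moreover $L<h_{j+1}\le e^{2h_j}$, so $\ln D\le2+2h_j$. Hence (8) gives $\mu(t)\le Ck^j\le Ck^{\log^*t}$.

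## VII. Relaxation in K-SAT

We now complete the proof of Theorem 3.

### A. The case $K=2$

Starting from one root spin, follow opposing clauses downward. This gives a Galton–Watson tree with mean offspring $\alpha<1$. It has more than $\ell=\lfloor L/10\rfloor$ spins with probability at most $Ce^{-\ell/C}$.

Suppose it has at most $\ell$ spins. Require each spin at depth $i$ to ring exactly once in the $(\ell-i)$th unit interval after $s$, to propose state 1, and not to ring in the next interval. Require also that the two root spins have no other rings in $(s,s+\ell]$.

All these proposals are accepted, and a violated root clause is repaired. The probability is at least $(2e^2)^{-\ell}e^{-2\ell}\ge t^{-1/2}$. Lemma 1 gives $\epsilon(t)\le t^{-1/C}$.

### B. A comparison process

Let $K\ge3$ and assume (1). We use a one-sided bounding chain, in the spirit of [17].

The process $\xi$ starts from the true initial state and uses the same rings and proposals. At a ring of $y$, set $\xi_y=1$ if the proposal is 1 and every opposing clause of $y$ has a child $z$ with $\xi_z=1$. Otherwise set $\xi_y=0$.

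By induction over the rings, $\xi_y=1$ implies that $y$ is truly in state 1. Moreover, $\xi_y$ depends only on the subtree below $y$, so it is independent between disjoint subtrees. Consequently $f(s)=\mathbb P(\xi_y(s)=0)$ satisfies
$$f'=1-\tfrac12e^{-\lambda f^k}-f,\qquad f(0)=\tfrac12 .$$
Hence $f(s)\le p$ at all times.

### C. The cost of a repair

Fix $s$ and define
$$W_y=\begin{cases}1,&\xi_y(s)=1,\\ 2+S_y+\ln(1+S_y),&\xi_y(s)=0,\end{cases}\qquad S_y=\sum_{\text{opposing clauses}}\ \min_{z}W_z ,$$
where $z$ runs over the $k$ children of the clause. More precisely, $W$ is the increasing limit of the iterates $W^{(n)}$ of this recursion, started from $W^{(0)}=0$.

If $W_y<\infty$, build a plan as follows. When $\xi_y(s)=1$, hold $y$. Otherwise make $y$ active with value 1, and continue with a minimizing child in each opposing clause.

The plan is finite, because $W$ falls by at least 2 at each step. Induction gives $n_y\le1+S_y$, so by (3) the plan has probability at least $e^{-W_y}$. When an active spin rings, all its opposing clauses are satisfied from below.

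Apply this to one root spin and hold the others. A violated root clause is then repaired with conditional probability at least $e^{-K-W}$. It remains to check the moment conditions of Lemma 2.

**Tightness.** Call $y$ *0-free* if $\xi_y(s)=1$. Call it *$(n+1)$-free* if each of its opposing clauses has an $n$-free child. The probability $x_n$ of not being $n$-free satisfies
$$x_0\le p,\qquad x_{n+1}=1-e^{-\lambda x_n^k}.$$
By (1), $x_n\to0$ uniformly in $s$. For an $n$-free spin, $W$ is bounded by a function of the first $n$ generations of its subtree. Thus $\sup_s\mathbb P(W>m)\to0$ as $m\to\infty$.

**One exponential moment.** Choose $\eta>0$ with $e^{4\lambda\eta^2}<1+\eta$. Then choose $m$ with $\sup_s\mathbb P(W>m)\le\eta$.

Suppose that $\mathbb Ee^{\theta W^{(n)}}\le1+\eta$. Then $\mathbb E[e^{\theta W^{(n)}};W^{(n)}>m]\le2\eta$. For two independent copies $W_1,W_2$ of $W^{(n)}$,
$$e^{2\theta\min(W_1,W_2)}\le e^{2\theta m}+e^{\theta W_1+\theta W_2}\,\mathbf 1\{W_1,W_2>m\}.$$
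Since $k\ge2$ and $W\le2+2S$, we obtain
$$\mathbb Ee^{\theta W^{(n+1)}}\le\exp\big[2\theta+\lambda(e^{2\theta m}-1)+4\lambda\eta^2\big].$$
This is at most $1+\eta$ for a sufficiently small $\theta=\theta_0>0$, independent of $n$ and $s$. Induction and monotone convergence give $\sup_s\mathbb Ee^{\theta_0W}\le1+\eta$.

**Higher moments.** Define $\theta_j$ by (4) with $b=k$, and put $\psi_j=\ln\sup_s\mathbb Ee^{\theta_jW}$. By (5),
$$\theta_{j+1}W\le\theta_{j+1}(2+j)+k\theta_jS .$$
The minimum of $k$ numbers is at most their mean, so
$$\psi_{j+1}\le\theta_{j+1}(2+j)+\lambda e^{k\psi_j}.$$
As $\theta_j\le\theta_0k^j$, this has the form (4). Lemma 2 completes the proof of Theorem 3. ∎

## VIII. Relaxation in K-COL up to the freezing transition

For coloring, the subtrees of a vertex are correlated through its whole past. We handle this by letting an adversary control the parent of each subtree.

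### A. Cutting the tree at an edge

Let $\mathcal T_v$ be the subtree consisting of $v$ and its descendants. Its *frame* is its shape together with all its ring times. The initial colors and the proposals are not part of the frame.

Given the frame, a *strategy* chooses the color of the parent at each ring of $v$, as a function of the colors that $v$ has had so far. For a nonnegative function $f$ of the history of $\mathcal T_v$ up to a fixed time, define
$$Q[f]=\mathbb E_{\rm frame}\ \max_{\rm strategy}\ \mathbb E[f\mid\text{frame}] .$$
For an event we use its indicator. The functional $Q$ is monotone and subadditive, and $Q[1+f]=1+Q[f]$.

In the true dynamics, fixing all the randomness outside $\mathcal T_v$ turns the rest of the tree into a strategy. Therefore $\mathbb Ef\le Q[f]$.

The next lemma is a form of the product bound for independent games (compare [18]).

**Lemma 3.** *Let $f(u)$ and $g(u)$ be nonnegative functions as above, evaluated on $\mathcal T_u$ for the children $u$ of $v$. Let $I$ run over the sets of $i\ge0$ children. Then*
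$$Q\Big[\sum_{I}\prod_{u\in I}g(u)\prod_{u\notin I}f(u)\Big]\le\frac{(\gamma Q[g])^i}{i!}\,e^{\gamma(Q[f]-1)} . \tag{9}$$

*Proof.* Fix the frame, a strategy, and the initial color and proposals of $v$. Consider a product $\prod_uf_u$ with one nonnegative factor for each child's subtree.

Each child first outputs its initial color. At each of its rings it receives an input $a$, the color of $v$, and outputs its new color $b$. Every input is a function of the earlier outputs of all the children.

For fixed input and output sequences of $u$, let $\varphi_u$ be the expectation of $f_u$ restricted to the event that these inputs produce these outputs. Listing the rings of all children in time order, we have
$$\mathbb E\prod_uf_u\le\sum_{\text{initial colors}}\ \max_{a_1}\sum_{b_1}\max_{a_2}\sum_{b_2}\cdots\prod_u\varphi_u .$$
Each maximum or sum acts on just one nonnegative factor. The right side is therefore the product of the corresponding expressions for the separate children. By backward induction, the expression for $u$ is the maximum of $\mathbb E[f_u\mid\text{frame}]$ over strategies for $\mathcal T_u$.

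The frames of the children are independent, and their number is Poisson($\gamma$). Averaging gives (9). ∎

### B. Most vertices have many unused colors

Assume $\gamma\le(1-\delta)K\ln K$. Call a vertex *poor* if fewer than $F=K^{\delta/2}$ colors are absent from its children.

The following statement is of the local uniformity type [19]. The independence needed in its proof comes from the rectangle property of communication protocols [20].

**Lemma 4.** *For $K\ge K_0(\delta)$ and every $t\ge0$,*
$$Q[v\text{ is poor at time }t]\le(\ln K)^{-3}.$$

*Proof.* Put
$$\eta=(\ln K)^{-3},\qquad\tau=K^{1-\delta/4},\qquad m=K/\ln K .$$
Call an event *negligible* if its conditional probability given the frame, maximized over strategies and then averaged, is $o(\eta)$ as $K\to\infty$, uniformly in $t$.

We use induction on time. For $t>2\tau$, assume the lemma at all times up to $t-\tau/2$. Set $I_1=(t-2\tau,t-\tau]$ and $I_2=(t-\tau,t]$.

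For $t\le2\tau$ no hypothesis is needed. In that case set $I_1=\emptyset$ and $I_2=[0,t]$, and count the initial colors below $v$ as proposals made and accepted at time 0.

*Step 1: few children are idle.* For $t>2\tau$, call a child *idle* if it keeps its color throughout $I_1$ or throughout $I_2$. For $t\le2\tau$ no child is called idle.

Consider a child $u$ and the first half of either interval. Except with probability $o(\eta)$, it rings there at least $\tau/4$ times.

The maximal probability that $u$ is poor just before a ring depends only on the shape and on earlier ring times. The formula for sums over a Poisson process and the induction hypothesis therefore show that the number of rings at which $u$ is poor has $Q$-value at most $\eta\tau/2$. The event that this number reaches $\tau/8$ has $Q$-value at most $4\eta$.

At every other ring, $u$ changes color with conditional probability at least $(F-2)/K$. The chance of $\tau/8$ successive failures is at most $e^{-(F-2)\tau/(8K)}=o(\eta)$.

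Hence $Q[u\text{ is idle}]\le10\eta$. By (9),
$$Q[e^{\#\text{idle}}]\le e^{20\gamma\eta}=e^{o(m)} .$$
Having $m/4$ or more idle children is thus negligible.

*Step 2: few children meet $v$.* Say that $u$ *meets* $v$ if, during $I_1\cup I_2$, one of them proposes the current color of the other. Each proposal does so with probability $1/K$, whatever the strategy.

The number of children that meet $v$ therefore has $Q$-value at most $\gamma(4\tau+1)/K=O(\tau\ln K)$. By Markov's inequality, having $m/2$ or more of them is negligible.

*Step 3: conditional independence.* Fix a strategy. Let $\mathcal F$ contain the frame, the initial color and all proposals of $v$, and the history before $I_2$.

At each ring of $v$ in $I_2$, ask every child two questions: whether it has the current color of $v$, and whether it has the proposed color. Let $\mathcal G$ consist of $\mathcal F$ and all the answers.

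Given $\mathcal F$, a list of answers determines the trajectory of $v$ in $I_2$. That list occurs exactly when each subtree $\mathcal T_u$, driven by this trajectory, produces its own part of the list. This is a product event in the independent proposals of the subtrees. So the colors $X_u$ of the children at time $t$ are independent given $\mathcal G$. Write
$$p_u(c)=\mathbb P(X_u=c\mid\mathcal G).$$

Call a child *quiet* if all its answers are negative. For a quiet child, $p_u$ depends only on $\mathcal F$ and the trajectory of $v$.

A child that is not quiet is idle or meets $v$. This is clear if it had the color proposed by $v$. If it shared the current color of $v$ and is not idle, look at the last preceding time at which either of them acquired its color. That time lies in $I_1\cup I_2$ and is a meeting. Outside a negligible event, fewer than $m$ children are therefore not quiet.

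*Step 4: the conditional colors are spread out.* For each child $u$ and each possible trajectory of $v$, let $c_u$ be a most likely value of $X_u$ given that $u$ is quiet. Choose it arbitrarily if $u$ cannot be quiet. Let $Z$ count the children that propose $c_u$ during $I_2$, with $c_u$ evaluated at the actual trajectory.

Let $N_v$ and $N_u$ be the numbers of rings in $I_2$. Given $\mathcal F$, there are at most $2^{N_v}$ trajectories of $v$. For each fixed trajectory, the count is a sum of independent indicators with means at most $(N_u+1)/K$. An exponential moment and a union bound give
$$\mathbb P(Z\ge m/4\mid\mathcal F)\le\exp\Big(N_v+\frac2K\sum_u(N_u+1)-\frac m4\Big).$$
The positive terms in the exponent depend only on the frame and have mean $O(\tau\ln K)$. They exceed $m/8$ with probability $o(\eta)$. So $Z\ge m/4$ is negligible.

A child with $X_u=c_u$ is either idle or counted in $Z$. It is therefore negligible that $m/2$ or more quiet children have $X_u=c_u$.

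On the other hand, given $\mathcal G$, the number of such children is a sum of independent indicators with mean
$$Y=\sum_{u\text{ quiet}}\max_cp_u(c).$$
If $Y\ge m$, Chebyshev's inequality shows that this number is at least $m/2$ with conditional probability at least $\frac12$. Hence $Y\ge m$ is negligible. Adding the children that are not quiet, we find that outside a negligible event
$$\sum_u\max_cp_u(c)\le2m. \tag{10}$$

*Step 5: counting absent colors.* Assume (10). Assume also that $v$ has $D\le\gamma+K$ children, which fails only on a negligible event.

Put $\beta=\delta/4$, and discard every color $c$ for which some $p_u(c)>\beta$. By (10), $\sum_{u,c}p_u(c)^2\le2m$, so at most $2m/\beta^2=o(K)$ colors are discarded. Let $K'$ be the number that remain.

A remaining color is absent with conditional probability at least $\exp[-\sum_up_u(c)/(1-\beta)]$. By Jensen's inequality, the conditional mean number of absent colors is at least
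$$K'\exp\Big(-\frac{D}{(1-\beta)K'}\Big)\ge K^{3\delta/4-o(1)} .$$
The absences of two different colors are negatively correlated, since $1-x-y\le(1-x)(1-y)$. The variance is thus at most the mean. By Chebyshev's inequality, $v$ is poor with conditional probability $O(K^{-\delta/2})$.

All the errors sum to $o(\eta)$, which closes the induction. ∎

### C. The cost of a repair

We now prove Theorem 2(a) and the statement for $\gamma<\gamma_K$. Fix a time $s$, and let $D_v$ be the number of children of $v$.

For each color $c$, add up $W_u$ over the children that have color $c$ at time $s$. Let $S_v$ be the third smallest of these $K$ sums, and put
$$W_v=C_0+D_v+S_v+\ln(1+S_v),\qquad C_0=1+\ln K .$$
As before, $W$ is the increasing limit of the iterates $W^{(n)}$ from zero. Note that
$$S_v\le\frac1{K-2}\sum_uW_u . \tag{11}$$

Suppose $W_v<\infty$. One of the three cheapest colors differs from the colors of $v$ and of its parent. Make $v$ active with this color. Continue recursively with the children that have it, and hold the other children.

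The plan is finite and $n_v\le1+S_v$, so by (3) it has probability at least $e^{-W_v}$. When an active vertex rings, its parent has not yet moved and none of its children has the prescribed color. Holding the other end of the root edge, we obtain the repair required in Lemma 2.

**Tightness.** Call a vertex *$(n+1)$-free* if at most $K-3$ of its children are not $n$-free. At least three colors are then carried only by $n$-free children, or by none. Put $x_n=\sup_sQ[v\text{ is not }n\text{-free}]$. The definition of 0-free depends on the case.

- For large $K$, call a vertex 0-free if it is not poor. Such a vertex has $S_v=0$. Lemma 4 gives $x_0\le(\ln K)^{-3}$, and (9) gives
$$x_{n+1}\le\frac{(\gamma x_n)^{K-2}}{(K-2)!}\le(3x_n\ln K)^{K-2}\le\frac{x_n}2 .$$
- For $K\ge4$ and $\gamma<\gamma_K$, let no vertex be 0-free. Freeness then depends only on the shape of the tree, and $x_{n+1}=\mathbb P(\mathrm{Poisson}(\gamma x_n)\ge K-2)$. This sequence decreases to a fixed point, which is zero by the definition of $\gamma_K$.

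In both cases $x_n\to0$. For an $n$-free vertex, $W$ is bounded by a function of the shape of the first $n+1$ generations. Hence $\sup_sQ[W>m]\to0$ as $m\to\infty$.

**One exponential moment.** Choose a new $\eta>0$ with $2\gamma^2\eta^2e^{\gamma\eta}<\eta$. Then choose $m$ with $\sup_sQ[W>m]\le\eta$.

Suppose that $Q[e^{\theta W^{(n)}}]\le1+\eta$. Then $Q[e^{\theta W^{(n)}}\mathbf 1\{W^{(n)}>m\}]\le2\eta$.

If at most one child has $W^{(n)}>m$, then $W_v^{(n+1)}\le C_0+(1+2m)D_v$. In every case, (11) and $K\ge4$ give $W_v^{(n+1)}\le C_0+\sum_u(1+W_u^{(n)})$. Applying (9) with $i=2$,
$$Q[e^{\theta W^{(n+1)}}]\le e^{\theta C_0}\Big[e^{\gamma(e^{\theta(1+2m)}-1)}+2\gamma^2\eta^2e^{2\theta}e^{\gamma(e^\theta(1+\eta)-1)}\Big].$$
As $\theta\to0$, the right side tends to $1+2\gamma^2\eta^2e^{\gamma\eta}<1+\eta$. Induction and monotone convergence give $\sup_sQ[e^{\theta_0W}]\le1+\eta$ for some $\theta_0>0$.

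**Higher moments.** Take $b=K-2$ in (4), and put $\psi_j=\ln\sup_sQ[e^{\theta_jW}]$. By (5), (11) and (9),
$$\psi_{j+1}\le\theta_{j+1}(C_0+j)+\gamma e^{\theta_{j+1}+\psi_j}.$$
This has the form (4). Since $\mathbb E\le Q$, Lemma 2 gives the result.

### D. Freezing

We use the following theorem of Rahman and Virág [3]. An independent set on the Poisson($\gamma$) Galton–Watson tree that is a factor of i.i.d. vertex labels has density at most $(1+o(1))(\ln\gamma)/\gamma$ as $\gamma\to\infty$.

At time $t$, the vertices that have color 1 and lie on no violated edge form such a set. By color symmetry its density is at least $(1-2\epsilon(t))/K$. For $\gamma\ge(1+\delta)K\ln K$ it follows that
$$1-2\epsilon(t)\le\frac{1+o(1)}{1+\delta},$$
uniformly in $t$, as $K\to\infty$. Thus $\epsilon(\infty)\ge\delta/5$ for large $K$. This completes the proof of Theorem 2. ∎

## IX. The exact exponent for K-COL

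To finish Theorem 1, we show that the lifetime of the energy on a finite tree is controlled by its *second* largest degree. Recursive recoloring paths on trees go back to [21]. We randomize them so as to obtain the exact constant $\kappa$.

**Lemma 5.** *Let $K\ge3$. On a tree with $n\ge2$ vertices and second largest degree $\Delta$, from any initial coloring,*
$$\mathbb P(H(t)>0)\le nK^{n/2}\exp\Big(-\frac{t}{2Kn^3B}\Big),\qquad B=n\,e^{\kappa\Delta+\kappa\sqrt n\log_2n}.$$

*Proof.* Root the tree at a vertex of largest degree. For a nonroot vertex $v$, let $\nu_v^a$ be the uniform law on proper colorings of $\mathcal T_v$ in which $v$ has color $a$. Each such coloring has mass $(K-1)^{1-|\mathcal T_v|}$.

Order the children $u_1,\dots,u_D$ of $v$ by decreasing subtree size. To *move $v$ from $a$ to $c$*, do the following recursively.

1. For $j=1,\dots,D$: if $u_j$ has color $c$, move it to a uniform color outside $\{a,c\}$.
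2. Give $v$ the color $c$.
3. For $j=D,\dots,1$: if $u_j$ was not moved in stage 1, move it to $a$ with probability $1/(K-2)$.

Each vertex changes at most once, and the coloring of $\mathcal T_v$ stays proper.

We claim that, started from $\nu_v^a$, the procedure ends with law $\nu_v^c$. We also claim that the expected number of single-vertex changes made from any given coloring is at most $B_v(K-1)^{1-|\mathcal T_v|}$, where
$$B_v=e^{\kappa D}+\sum_{j=1}^De^{\kappa(j-1)}B_{u_j}. \tag{12}$$

Both claims follow by induction, because the subtrees are treated independently. After stage 1, a child is uniform outside $\{a,c\}$ and its subtree is conditionally uniform, whether or not it was moved. It is therefore moved in stage 3 with probability $1/(K-1)$, independently of its state. This gives the final law.

While $u_j$ is being moved, the subtrees of $u_1,\dots,u_{j-1}$ have the intermediate law, with masses $e^\kappa(K-1)^{-|\mathcal T_u|}$. The later subtrees have masses $(K-1)^{-|\mathcal T_u|}$. In either stage, $u_j$ is moved with probability $1/(K-1)$. This gives the $j$th summand in (12), and stage 2 gives $e^{\kappa D}$. Stage 3 need not be added to the others, since $v$ then has a different color.

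Expanding (12) gives one term for each $w\in\mathcal T_v$, namely
$$\exp\Big(\kappa\Big[D_w+\sum_i(j_i-1)\Big]\Big),$$
where $j_1,j_2,\dots$ are the ranks of the children along the path from $v$ to $w$. A child of rank $j$ has at most a fraction $1/j$ of its parent's subtree, so
$$(D_w+1)\prod_ij_i\le n .$$
Each factor is at most $\Delta$. At most one exceeds $\sqrt n$, and at most $\log_2n$ exceed 1. Hence $B_v\le B$.

Now let $\Omega$ be the set of colorings of some fixed positive energy. Let $\mathcal L$ be the generator on $\Omega$, killed when the energy drops. It is symmetric, and every allowed move has rate $1/K$. Let $f$ be a function on $\Omega$, extended by zero to lower energies.

Every $\sigma\in\Omega$ has a vertex $v$ that agrees with its parent while $\mathcal T_v$ is properly colored: take a deepest violated edge. Form a *class* by fixing such a $v$, its color $a$ and all colors outside $\mathcal T_v$, and letting the proper coloring of $\mathcal T_v$ vary.

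Start from a uniform member of the class and run stages 1 and 2 with any $c\ne a$. This makes at most $n$ allowed moves, all starting in the class, and the last one lowers the energy. The Cauchy–Schwarz inequality and the second claim give
$$\sum_{\sigma\in\text{class}}f(\sigma)^2\le nB\sum_{\sigma\in\text{class}}\ \sum_{\sigma\to\sigma'}\big(f(\sigma)-f(\sigma')\big)^2 ,$$
where the inner sum runs over allowed moves.

Each coloring lies in at least one class and in at most $n$. Therefore
$$\|f\|^2\le2Kn^2B\,\langle f,-\mathcal Lf\rangle .$$
From any initial state, the probability of staying in $\Omega$ for a time $t/n$ is thus at most $K^{n/2}\exp(-t/(2Kn^3B))$. There are fewer than $n$ positive energy levels, and the lemma follows. ∎

Let $\gamma<1$. The tree containing the root edge is subcritical, so it has more than $L^{3/2}$ vertices with probability at most $C\exp(-L^{3/2}/C)$.

Put $\Delta_0=(L-L^{4/5})/\kappa$, and explore the tree one vertex at a time. The probability that two of the first $L^{3/2}$ vertices have degree above $\Delta_0$ is at most
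$$L^3\,\mathbb P\big(\mathrm{Poisson}(\gamma)\ge\Delta_0-1\big)^2\le\exp\Big(-\frac2\kappa L\ln L+O(L)\Big).$$

Outside these two events, $t/(2Kn^3B)\ge\exp(L^{4/5}/2)$ for large $t$, so the bound in Lemma 5 is far smaller. Therefore
$$\epsilon(t)\le\exp\Big(-\frac2\kappa L\ln L+O(L)\Big).$$
Together with Section VI A, this proves Theorem 1. ∎

## X. Persistent spins

Spins that never change can be used to embed the binary trap of Section VI B in either problem. We call the spins used for this purpose *anchors*.

For K-SAT, give each of the $K$ root spins the binary tree used for 2-SAT. Complete every clause other than the root clause with $K-2$ anchors in state 0.

For K-COL, give both root spins such a binary tree. Name three of the colors $0,1,2$. At depth $i$, let state 0 mean color $i$ and state 1 mean color $i+1$, modulo 3. Attach to each tree vertex two anchors of each of the other $K-2$ colors, so that it cannot accept these colors. A parent and a child then conflict exactly when their states are 1 and 0 respectively, as in the 2-SAT trap. The root edge is violated when both ends are in state 0.

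In both cases there are $O(L)$ tree spins and anchors, and the tree spins have bounded degree. The shape and the required initial states of the tree spins have probability at least $e^{-CL}$. We put no condition on the shapes of the subtrees below the anchors.

Run each anchor's subtree in isolation, with its own rings and proposals. With probability $r(t)/q$, independently for each anchor, the anchor starts with its prescribed value and keeps it until time $t$.

On this event the anchors also keep their values in the full system, until time $t$ or the first flip of a root spin. For K-SAT, an anchor's parent clause stays satisfied by the tree spins and has no effect on the anchor. For K-COL, an anchor's parent never has the anchor's color, so it can only make a change less favorable.

The tree spins therefore evolve as in the binary trap, apart from a constant factor in their rates. By (7), the root constraint survives until $t$ with conditional probability at least $\frac12$. The same regular plan, with the anchors held, then repairs it with probability at least $e^{-CL}$. By (2),
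$$\epsilon(t)-\epsilon(\infty)\ge\big(r(t)/2\big)^{CL},$$
which proves Theorem 4. ∎

## XI. Conclusions and Discussion

The $T=0$ quench has no exponential phase in K-SAT, or in K-COL with $K\ge3$. At low density the late-time energy is held by rare entropy barriers. In coloring the dominant barrier is a pair of vertices of high degree. In satisfiability it is a hierarchy of $\log^*t$ levels, each of which multiplies the exponent by $K-1$. Both exponents grow so slowly that they would be hard to distinguish from constants in a simulation.

For coloring with many colors, freezing occurs at half the colorability threshold, to leading order. To the same order, the decay is faster than every power throughout the unfrozen phase. A true power law can thus appear only at or beyond the freezing transition. Theorem 4 shows that persistent spins would be enough to slow the decay to a power law at best.

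Three questions remain open.

- In the range of Theorem 2(a) with $\gamma\ge1$, we have only placed $\mu(t)$ between constant multiples of $(K-2)^{\log^*t}$ and $\ln\ln t$. We conjecture that the law of Theorem 1 continues to hold there.
- For $K=3$, our lower bounds on the energy cover all the densities simulated in [1], but our upper bounds do not reach those at which power laws were fitted.
- We have not proved that $r(\infty)>0$ in the frozen phase, or that the decay there is at least as fast as a power law.
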